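# A short proof of the long-wave instability of periodic shear flows

Claude

*Autonomous unpublished manuscript*

**Abstract.** Colombo, Dolce, Montalto and Ventura proved Yudovich's long-wave instability criterion for periodic shear flows of the 2D Navier–Stokes equations by treating it as a singular perturbation problem. We show that the singularity disappears in the stream function. The theorem then follows from one product-rule identity, one contraction and one energy estimate. The proof needs less regularity, gives explicit constants, and improves the error in the growth rate by one order. We also show that the original statement needs a correction near the critical viscosity, and we give a correction of optimal order.

## 1. Introduction

Let $\mathbb T=\mathbb R/2\pi\mathbb Z$ and $\partial=\partial_y$. For a function $f$ on $\mathbb T$ with Fourier coefficients $f_j$, write
$$\langle f\rangle=\frac1{2\pi}\int_{\mathbb T}f\,dy,\qquad \|f\|^2=\langle|f|^2\rangle=\sum_j|f_j|^2,\qquad Pf=f-\langle f\rangle .$$
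For mean-zero $f$, let $\partial^{-1}f$ be its mean-zero primitive. Throughout, $U$ is a real mean-zero profile, and
$$m=\|\partial^{-1}U\|,\qquad M=\|U\|,\qquad\text{so that } m\le M .$$

Linearize the forced 2D Navier–Stokes equations with viscosity $\nu$ at the flow $(U(y),0)$, on a torus of length $2\pi/\alpha$. After rescaling $x$, the vorticity perturbation evolves under
$$\nu\Delta_\alpha-\alpha\partial_x\big(U-U''\Delta_\alpha^{-1}\big),\qquad \Delta_\alpha=\partial_y^2+\alpha^2\partial_x^2 .$$
On functions $e^{ikx}f(y)$ with $k\in\mathbb Z\setminus\{0\}$, this operator acts on $f$ as
$$L=\nu D-i\varepsilon\big(U-U''D^{-1}\big),\qquad D=\partial^2-\varepsilon^2,\qquad \varepsilon=\alpha k .$$
We consider $L$ on $L^2(\mathbb T)$ with domain $H^2(\mathbb T)$.

### Previous results

Meshalkin and Sinai [7] treated $U=\sin y$ by continued fractions. For general $U$, Yudovich [9] used a formal expansion to predict long-wave instability when $m>\nu$, with growth rate approximately
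$$\Lambda=\frac{\varepsilon^2}{\nu}\,(m^2-\nu^2).$$
This effect is known in physics as negative eddy viscosity [4]. The rigorous theorem is due to Colombo, Dolce, Montalto and Ventura.

> **Statement of [3, Theorem 1.1].** Let $U\in H^3$. There are $\delta_0\in(0,1)$ and $C\ge1$, depending only on $\|U\|_{H^3}$, such that if
> $$\nu<m,\qquad |\varepsilon|\le\delta_0\nu,\tag{1}$$
> then $L$ has a unique unstable eigenvalue $\lambda$, and it is simple. The rest of the spectrum is pure point and lies in $\{\operatorname{Re}z\le-\nu/2\}$. For a suitably normalized eigenfunction $V$,
> $$|\lambda-\Lambda|\le C\frac{|\varepsilon|^3}{\nu^2},\qquad \|V-U\|\le C\frac{|\varepsilon|}{\nu}.\tag{2}$$

That paper gives two proofs. Both work with the vorticity, in which $L$ contains a term of size $1/\varepsilon$.

- The first computes a singular resolvent by the Sherman–Morrison formula and compares two Riesz projections whose difference is not small. It inverts Kato's map between them by Sherman–Morrison again, and expands $\lambda$ by residues.
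- The second solves two quadratic fixed-point problems to build a conjugation far from the identity. It then solves a third in an algebra of operators with off-diagonal decay.

The two later treatments I know extend the result to other models and keep the singular splitting. Chen, Dai, Wang and Wang [2] follow the first proof on the $\beta$-plane, with a more systematic residue calculation. Feola, Franzoi, Montalto and Peña [5] follow the second for resistive MHD, and replace its last stage by a bounded-perturbation argument.

### What is new

The main contribution is the elementary proof, in Section 2, of the following theorem.

**Theorem 1.** *Let $U\in H^2(\mathbb T)$ be real with mean zero. Let $0<\nu\le M$ and $\varepsilon\in\mathbb R\setminus\{0\}$, and assume*
$$\eta:=\frac{|\varepsilon|M}{\nu}\le\frac1{14}.$$
*Then the spectrum of $L$ consists of isolated eigenvalues of finite multiplicity. One eigenvalue $\lambda$ is algebraically simple, has an eigenfunction $V$, and satisfies*
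$$|\lambda-\Lambda|\le13\,\nu\eta^3,\qquad |\operatorname{Re}\lambda-\Lambda|\le84\,\nu\eta^4,\qquad \|V-U\|\le15\,M\eta .\tag{3}$$
*Every other eigenvalue has real part at most $-(1-7\eta)\nu\le-\nu/2$.*

The constants involve only the $L^2$ norm of $U$. The bound on $\operatorname{Re}\lambda$ is one order better than (2). In the form used in [3], the result reads as follows.

**Corollary 2.** *Let $U$ be as in Theorem 1 and let $N\ge\max(1,\|U'\|)$; for $U\in H^3$ one may take $N=1+\|U\|_{H^3}$. Put $\delta_0=1/(14N)$ and $C=15N^3$, and assume (1).*

*(a) $L$ has a simple eigenvalue $\lambda$ with an eigenfunction $V$ satisfying (2). The rest of the spectrum is pure point and lies in $\{\operatorname{Re}z\le-\nu/2\}$.*

*(b) This eigenvalue is unstable, with $\operatorname{Re}\lambda\ge\frac47\Lambda>0$, provided*
$$|\varepsilon|\le\delta_0\,\nu\,\sqrt{1-\nu^2/m^2}.\tag{4}$$

Part (a) gives every assertion of [3, Theorem 1.1], with the same quantifiers, except the sign of $\operatorname{Re}\lambda$. **That sign does not follow from (1) alone.** Section 3 gives a counterexample for every $\delta_0$, with $\nu$ close to $m$. It also shows that the square root in (4) is necessary, up to a constant.

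The estimate (2) itself gives instability only when $|\varepsilon|/\nu<(m^2-\nu^2)/C$, and (4) contains that range. For any fixed $\theta<1$, Corollary 2 gives the statement of [3] verbatim for all $\nu\le\theta m$, with $\delta_0\sqrt{1-\theta^2}$ in place of $\delta_0$.

## 2. The proof

For mean-zero $g$ we use
$$\|g\|\le\|g'\|\le\|g''\|,\qquad \|g\|_{L^\infty}\le2\|g'\| .$$
The last bound follows from Cauchy–Schwarz and $\sum_{j\ne0}j^{-2}<4$.

For fixed $\varepsilon\neq0$, the operator $L$ is a bounded perturbation of the self-adjoint operator $\nu D$, which has compact resolvent. So $L$ has compact resolvent too. The spectrum of such an operator consists of isolated eigenvalues of finite multiplicity [6, Theorem III.6.29]. This is the only spectral theory we need.

### Step 1. Pass to the stream function

Put $u=\varepsilon U/\nu$, so that $\|u\|=\eta$. Define
$$Bf=D^{-1}\big(u''f-u\,Df\big),\qquad A=\partial^2+iB .$$
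The operator $B$ maps $H^2$ to $H^2$ and real functions to real functions. On $H^4$ we have
$$D^{-1}LD=\nu(A-\varepsilon^2).$$
Hence $D$ maps the eigenfunctions and Jordan chains of $A:H^4\to H^2$ at $z$ bijectively to those of $L$ at $\nu(z-\varepsilon^2)$.

The product rule gives $u''f-u\,Df=(uf)''+\varepsilon^2uf-2(uf')'$. Therefore
$$(Bf)_j=\frac{j^2-\varepsilon^2}{j^2+\varepsilon^2}\,(uf)_j+\frac{2ij}{j^2+\varepsilon^2}\,(uf')_j .\tag{5}$$
Both multipliers are bounded uniformly in $\varepsilon$, so no singular term is left.

Taking $j=0$ in (5), and separately taking $f=1$ and using $u_0=0$, we get
$$\langle Bf\rangle=-\langle uf\rangle,\qquad \langle B1\rangle=0,\qquad \|B1\|\le\eta,\qquad \|B1-u\|\le2\varepsilon^2\eta .\tag{6}$$
The first multiplier in (5) has modulus at most $1$. The second vanishes at $j=0$ and has modulus at most $2/|j|$ elsewhere, so its $\ell^2$ norm is at most $4$. Since $|(ug')_j|\le\eta\|g'\|$, it follows that
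$$\|Bg\|\le\eta\|g\|_{L^\infty}+4\eta\|g'\|\le6\eta\|g'\|\qquad\text{whenever }\langle g\rangle=0.\tag{7}$$

### Step 2. Find the eigenfunction by contraction

We seek an eigenfunction $\psi=1-i\phi$ with $\langle\phi\rangle=0$. The equation $A\psi=\mu\psi$ reads
$$-i\phi''+iB1+B\phi=\mu-i\mu\phi .$$
By (6), its mean and its mean-zero part are
$$\mu=-\langle u\phi\rangle,\qquad \phi''=F(\phi):=B1-iPB\phi-\langle u\phi\rangle\phi .\tag{8}$$

Let $X=\{\phi\in H^2:\langle\phi\rangle=0,\ \|\phi''\|\le2\eta\}$, with the complete metric $\|\phi_1''-\phi_2''\|$. For $\phi,\phi_1,\phi_2\in X$, the function $F(\phi)$ has mean zero, and (6) and (7) give
$$\|F(\phi)\|\le\eta+12\eta^2+4\eta^3\le2\eta,$$
$$\|F(\phi_1)-F(\phi_2)\|\le(6\eta+4\eta^2)\|\phi_1''-\phi_2''\|\le\tfrac12\|\phi_1''-\phi_2''\| .$$
So $\partial^{-2}F$ is a contraction of $X$. Its fixed point $\phi$ lies in $H^4$, because $F(\phi)\in H^2$. We have found an eigenpair $(\mu,\psi)$ of $A$ with
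$$\langle\psi\rangle=1,\qquad \|\phi\|\le2\eta,\qquad |\mu|\le2\eta^2 .$$

### Step 3. Control the rest of the spectrum by an energy estimate

**Claim.** *If $f\in H^4\setminus\mathbb C\psi$ and $(A-z)f\in\mathbb C\psi$, then $\operatorname{Re}z\le-(1-7\eta)$.*

The function $g=f-\langle f\rangle\psi$ is nonzero and has mean zero. It satisfies $(A-z)g=c\psi$ for some $c\in\mathbb C$. Taking means gives $c=-i\langle ug\rangle$. Now multiply the equation by $\bar g$ and take means. Since $\langle\bar g\psi\rangle=-i\langle\bar g\phi\rangle$, we obtain
$$z\|g\|^2=-\|g'\|^2+i\langle\bar g\,Bg\rangle+\langle ug\rangle\langle\bar g\phi\rangle .$$
By (7),
$$\operatorname{Re}z\,\|g\|^2\le-(1-6\eta-2\eta^2)\|g'\|^2\le-(1-7\eta)\|g\|^2 ,$$
which proves the claim.

Apply the claim to an eigenfunction with eigenvalue $z\ne\mu$. It shows that the corresponding eigenvalue $\nu(z-\varepsilon^2)$ of $L$ has real part at most $-(1-7\eta)\nu$.

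Next take $z=\mu$. Since $|\mu|<\frac12\le1-7\eta$, the claim shows that $(A-\mu)f\in\mathbb C\psi$ forces $f\in\mathbb C\psi$. Hence
$$\ker(A-\mu)^2=\ker(A-\mu)=\mathbb C\psi .$$
So $\lambda:=\nu(\mu-\varepsilon^2)$ is an algebraically simple eigenvalue of $L$.

### Step 4. Read off the asymptotics

Since $\nu\le M$, we have $|\varepsilon|\le\eta$. By (8),
$$r:=\phi''-u=(B1-u)-iPB\phi+\mu\phi ,$$
so (6) and (7) give
$$\|r\|\le2\eta^3+12\eta^2+4\eta^3\le13\eta^2 .$$
Because $u$ is real, $\|\operatorname{Im}\phi''\|=\|\operatorname{Im}r\|\le13\eta^2$. Because $B$ is real, $\operatorname{Re}(-iPB\phi)=PB\operatorname{Im}\phi$. The same formula for $r$ therefore gives
$$\|\operatorname{Re}r\|\le2\eta^3+6\eta\cdot13\eta^2+4\eta^3=84\eta^3 .$$

Now
$$\mu=-\langle u\,\partial^{-2}(u+r)\rangle=\|\partial^{-1}u\|^2-\langle u\,\partial^{-2}r\rangle ,$$
while $\Lambda=\nu(\|\partial^{-1}u\|^2-\varepsilon^2)$. Thus $\lambda-\Lambda=-\nu\langle u\,\partial^{-2}r\rangle$. The first two bounds in (3) follow by Cauchy–Schwarz.

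Finally, take the eigenfunction
$$V=\frac{i\nu}{\varepsilon}D\psi=U+\frac\nu\varepsilon\big(r-i\varepsilon^2\psi\big).$$
Since $\nu/|\varepsilon|=M/\eta$ and $\|\psi\|\le2$, we get $\|V-U\|\le(M/\eta)(13\eta^2+2\eta^2)=15M\eta$. This proves Theorem 1. ∎

### Proof of Corollary 2

Under (1) we have $\nu<m\le M\le N$ and $\eta\le\delta_0N=1/14$. So Theorem 1 applies. Substituting $\eta=|\varepsilon|M/\nu$ in (3) gives (2), which proves (a).

By Cauchy–Schwarz in Fourier space, $M^2\le m\|U'\|\le mN$. Under (4), therefore,
$$84\,\nu\eta^4=84\,\frac{\varepsilon^2}{\nu}\,M^4\,\frac{\varepsilon^2}{\nu^2}\le\frac{84}{196}\,\frac{\varepsilon^2}{\nu}\,(m^2-\nu^2)=\frac37\Lambda .$$
The second bound in (3) now gives (b). ∎

## 3. The factor in (4) is necessary

This section is not needed for the proof above. It uses the recurrence of Meshalkin and Sinai [7] for the Kolmogorov flow $U=\sin y$, for which $m^2=1/2$. The bound below is classical in the study of that flow, and I include a proof for completeness.

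**Proposition 3.** *Let $U=\sin y$, $\nu>0$ and $0<\varepsilon<1$. If $L$ has an eigenvalue $\lambda$ with $\operatorname{Re}\lambda\ge0$, then*
$$2\nu^2(1+\varepsilon^2)^2\le1-\varepsilon^2 .$$
*In particular, $\varepsilon^2<1-\nu^2/m^2$.*

*Proof.* Here $L=\nu D-i\varepsilon\sin y\,(1+D^{-1})$. Let $L\omega=\lambda\omega$ with $\omega\ne0$. Put $q_j=j^2+\varepsilon^2\neq1$ and $h_j=(1-1/q_j)\omega_j$. Then $h$ is a nonzero $\ell^2$ sequence, and
$$a_jh_j=h_{j+1}-h_{j-1},\qquad a_j=a_{-j}=\frac{2q_j(\lambda+\nu q_j)}{\varepsilon(q_j-1)} .$$
For $j\ne0$ we have $\operatorname{Re}a_j>0$. Multiply the recurrence by $\bar h_j$, take real parts, and sum over each half-line. The sums telescope:
$$\sum_{j\ge1}\operatorname{Re}a_j\,|h_j|^2=-\operatorname{Re}(h_0\bar h_1),\qquad \sum_{j\le-1}\operatorname{Re}a_j\,|h_j|^2=\operatorname{Re}(h_0\bar h_{-1}).$$
Hence $h_0\ne0$ and $|h_{\pm1}|\le|h_0|/\operatorname{Re}a_1$. The recurrence at $j=0$ then gives $|a_0|\operatorname{Re}a_1\le2$. The result follows because
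$$|a_0|\ge\frac{2\nu\varepsilon^3}{1-\varepsilon^2},\qquad \operatorname{Re}a_1\ge\frac{2\nu(1+\varepsilon^2)^2}{\varepsilon^3}.\qquad∎$$

Given any $\delta_0\in(0,1)$, take
$$U=\sin y,\qquad k=1,\qquad \alpha=\delta_0/2,\qquad \nu^2=(1-\alpha^2)/2 .$$
Then $\frac12<\nu<m$, so (1) holds. But $\varepsilon^2=1-\nu^2/m^2$, so every eigenvalue of $L$ has negative real part. Thus (1) alone cannot imply instability. Proposition 3 also shows that (4) has the optimal order as $\nu\uparrow m$.

## 4. A complement: the stable eigenvalues

Beyond its main theorem, [3, Theorems 2.1 and 3.1] locates each stable eigenvalue. Step 1 makes this short as well.

**Proposition 4.** *Let $U\in H^2$, $\nu>0$ and $\varepsilon\neq0$ satisfy $|\varepsilon|\,\|U'\|\le\nu/14$, as they do in Corollary 2. Then the spectrum of $L$ lies in the disjoint discs*
$$|z+\nu(j^2+\varepsilon^2)|\le6|\varepsilon|\,\|U'\|,\qquad j=0,1,2,\dots$$
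*Counted with algebraic multiplicity, the first disc contains one eigenvalue and each of the others contains two.*

*Proof.* The product rule also gives $Bf=-uf+2D^{-1}(u'f)'$. Arguing as for (7), we see that $B$ extends to $L^2$ with norm at most $b:=6\|u'\|<1/2$.

For $0\le t\le1$, consider $\partial^2+itB$ on $L^2$ with domain $H^2$. By a Neumann series, its resolvent exists at all points at distance greater than $b$ from $\{-j^2:j\ge0\}$, and depends continuously on $t$. So its Riesz projection for the circle $|z+j^2|=1/2$ is norm-continuous in $t$, and therefore has constant rank. At $t=0$ this rank is $1$ for $j=0$ and $2$ otherwise.

At $t=1$, all generalized eigenfunctions lie in $H^4$, because $B$ preserves $H^2$. Step 1 transfers the conclusion to $L$. ∎

The block-diagonalizing conjugation and the further eigenfunction estimates in [3, Sections 2–3] are not part of its main theorem, and I do not reprove them.

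## 5. Sources of the ideas

The stream function is the classical unknown of the Orr–Sommerfeld equation. The leading order of (8), namely $\phi''\approx u$ and $\mu\approx\|\partial^{-1}u\|^2$, is the formal long-wave computation of [9, 4].

Identity (5) is a linearized version of the Reynolds-stress form of the advection term, associated with Basdevant [1]. Its case $j=0$ is equivalent to the cancellation in [3, Lemma 2.2]. Finding an eigenvector from a quadratic equation and then factoring it out is a standard device [8]. Equation (8) is the counterpart of the "vertical" homological equation in [3, Section 3.1].

The simplification comes from using (5) at all frequencies before any perturbation argument. The perturbation is then small, and the proof of Theorem 1 needs no resolvent expansion, contour integral, adjoint equation or normal form.
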